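\documentclass[10pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bfi}{\bfseries\itshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
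\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.\ \ }}{\quad$\blacksquare$\medskip}

\begin{document}

\title{\bf An energy-Casimir criterion for Poisson equilibria\\ with contracting directions, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an energy-Casimir criterion for the stability of equilibria on arbitrary Poisson manifolds. The Hessian does not have to be tested along the contracting directions of the linearization, nor along the compact semisimple ideals of what remains of the isotropy algebra. The criterion strictly contains that of Ortega, Planas-Bielsa, and Ratiu. We then prove a converse. When the transverse Poisson structure is linearizable, we list all the cases in which the differential of the Hamiltonian and its Hessian along the symplectic leaf force stability, and we show that the criterion detects each of them. We also determine which non-contracting linear data force stability on every Poisson manifold.
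\end{abstract}

\section{Introduction}

An equilibrium of a Hamiltonian system is stable when some conserved quantity has a strict extremum at it. On Poisson manifolds this principle leads to the energy-Casimir method~\cite{arnold, hmrw}, whose standard versions are equivalent to one another~\cite{bp}. At a singular point of the symplectic foliation there may be too few Casimir functions, and Weinstein~\cite{w84} pointed out the lack of a general theory for this case. Patrick, Roberts, and Wulff~\cite{prw} responded with a criterion based on the topology of the leaf space.

Singular points also allow some directions to be contracted by the flow, and then no argument based only on conservation laws can succeed. Ortega, Planas-Bielsa, and Ratiu~\cite[Theorem 2.5]{opr} took this into account by adding to the conserved quantities $C_0=H,C_1,\dots,C_k$ a function $F$ such that $(F-F(z_e))^2$ does not increase. Under a further sign condition, they conclude that the equilibrium $z_e$ is stable if a linear combination of these functions is critical at $z_e$ with positive definite Hessian on $\bigcap_i\ker\dd C_i(z_e)$. The function $F$ has to be found for each system, and the Hessian has to be positive along the contracting directions too.

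Our first main result, Theorem~\ref{main}, removes these requirements. The Hessian is tested only on the center subspace of the linearization. Inside that subspace we also discard the directions dual to a compact semisimple Lie algebra which is computed from the linearization of the bracket. The main new ingredient is Lemma~\ref{decay}: along any orbit that stays near $z_e$, the components of the Poisson tensor in the contracting directions decay exponentially. As a consequence, certain functions that are neither conserved nor monotone are almost conserved, and the Levi decomposition of Monnier and Zung~\cite{mz} supplies such functions on every Poisson manifold. Section~\ref{examples} contains a stable equilibrium to which neither~\cite{opr} nor~\cite{prw} applies. It also shows that a center manifold cannot always be chosen to be a Poisson submanifold.

The last section shows that the criterion is sharp. Lyapunov's linearization theorem and the Lagrange--Dirichlet theorem both deduce stability from linear data, whatever the higher order terms are. We ask for all the statements of this kind in the Poisson category. Theorem~\ref{linear} gives the complete answer when the transverse Poisson structure is linearizable, for instance at the origin of any Lie--Poisson space. Once the contracting directions are removed, there are two possibilities. Either the isotropy algebra is compact and the Hessian on the leaf is definite, or the leaf is a point and the algebra belongs to one of three explicit families. In all other cases some smooth Hamiltonian with the same data is unstable. Theorem~\ref{universal} answers the question when the Poisson structure is allowed to vary as well. Every stable case in both theorems is detected by Theorem~\ref{main}. The limits of these results are stated in Remark~\ref{limits}.

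We close this section with the notation and the two results from Poisson geometry that we need.

\smallskip

\noindent{\bf Poisson systems.} Manifolds are finite dimensional. Poisson structures and Hamiltonians are $C^\infty$, and stability means Lyapunov stability in forward time. We write $B$ for the Poisson tensor, $X_H=B^\sharp\dd H$, and $X_H[f]=\{f,H\}$. The elements of a Lie algebra $\fh$ are regarded as linear functions on $\fh^*$, with $\{\eta,\zeta\}=[\eta,\zeta]$. A Lie algebra is {\bfi compact} if it has an invariant inner product. An element $\eta$ is {\bfi elliptic} if $\ad_\eta$ is semisimple with purely imaginary spectrum. The quadratic form on the zero space counts as definite.

\smallskip

\noindent{\bf Linear data.} Let $z_e\in P$ be an equilibrium of $X_H$ and let $V$ be the tangent space at $z_e$ to its symplectic leaf. The annihilator $\fg=V^\circ\subset T^*_{z_e}P$ is the {\bfi isotropy algebra}, with bracket $[\dd f(z_e),\dd g(z_e)]=\dd\{f,g\}(z_e)$. It contains the {\bfi generator} $\xi=\dd H(z_e)$. We denote by $Q$ the Hessian at $z_e$ of the restriction of $H$ to the leaf.

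\smallskip

\noindent{\bf The sets $\overline T_2$.} For an open neighborhood $U$ of $z_e$, the set $\overline T{}_2^U(z_e)$ of~\cite{prw} consists of the points whose leaf cannot be separated from that of $z_e$ in the leaf space of $U$. It contains $p\in U$ whenever there are sequences $z_n\to z_e$ and $z_n'\to p$ with $z_n$ and $z_n'$ in the same leaf of $U$.

\smallskip

\noindent{\bf Levi coordinates.} Let $\fs$ be a compact semisimple subalgebra of $\fg$. We combine Weinstein's splitting theorem~\cite{w83} with the smooth Levi decomposition~\cite[Theorem 1.1]{mz}. They give smooth functions $(q,p)$ near $z_e$, which are Darboux coordinates on the leaf, and a linear map $\zeta\mapsto\hat\zeta$ from $\fg$ to smooth functions vanishing on the leaf near $z_e$, such that
\begin{equation}\label{levi}
\dd\hat\zeta(z_e)=\zeta,\qquad \{\hat\zeta,q^i\}=\{\hat\zeta,p_i\}=0,\qquad
\{\hat\eta,\hat\zeta\}=\widehat{[\eta,\zeta]}\qquad(\eta\in\fs,\ \zeta\in\fg).
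\end{equation}
We call the functions $\hat\zeta$ {\bfi Levi coordinates}.

\section{Stability in the presence of contracting directions}

\subsection{The linearization and the decay of the Poisson tensor}

Let $L$ be the linearization of $X_H$ at $z_e$. It preserves $V$, where it is the linear Hamiltonian vector field of $\frac12Q$. Its transpose acts on $\fg$ as $-\ad_\xi$. We assume that $z_e$ is {\bfi spectrally stable}, that is, no eigenvalue of $L$ has positive real part. This is necessary for stability.

Under this assumption $L|_V$ has purely imaginary spectrum and
\[
\fg=\fk\oplus\fn,
\]
where $\fk$ and $\fn$ are the sums of the generalized eigenspaces of $\ad_\xi$ for the eigenvalues with zero and positive real part, respectively. Since $\ad_\xi$ is a derivation, $\fk$ is a subalgebra containing $\xi$ and $\fn$ is an ideal. Write $T_{z_e}P=E^c\oplus E^s$ for the center and stable subspaces of $L$. Then $E^c=\fn^\circ$.

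We use a chart to identify a neighborhood of $z_e$ with a neighborhood of $0$ in $E^c\oplus E^s$, and we write $z=(z^c,z^s)$. Choose $\lambda>0$ and an inner product for which the splitting is orthogonal and
\[
\langle Lv,v\rangle\le-3\lambda|v|^2\ \text{ on }E^s,\qquad
|\langle Lv,v\rangle|\le\tfrac{\lambda}{4}|v|^2\ \text{ on }E^c.
\]
The inner product identifies covectors with vectors, and $\fn$ with $E^s$. Below, $K$ denotes constants that do not depend on the orbit or on time.

\begin{lemma}\label{decay}
For each $\kappa\in(0,1]$ there is a ball $U$ centered at $z_e$ with the following property. For every orbit segment $z:[0,T]\to U$ and every $t\in[0,T]$ there is a subspace $\fn_t$ of covectors, of dimension $\dim\fn$, whose elements satisfy
\[
|\alpha^c|\le\kappa|\alpha^s|\qquad\text{and}\qquad
|B^\sharp(z(t))\alpha|\le K|z(0)|\,e^{-\lambda t}|\alpha|.
\]
\end{lemma}

\begin{proof}
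Take $U$ so small that $\|DX_H-L\|\le\kappa\lambda/2$ on $U$. Let $M_t$ be the derivative at $z(0)$ of the time $t$ flow. Then $\|M_t\|\le e^{\lambda t}$. Put $\fn_t=(M_t^T)^{-1}\fn$.

For $\alpha(0)\in\fn$, the covector $\alpha(t)=(M_t^T)^{-1}\alpha(0)$ solves $\dot\alpha=-DX_H(z(t))^T\alpha$. In the cone $|\alpha^c|\le\kappa|\alpha^s|$ we have $|\alpha|\le2|\alpha^s|$, and therefore
\[
\frac{d}{dt}|\alpha^s|\ge2\lambda|\alpha^s|,\qquad
\frac{d}{dt}|\alpha^c|\le\frac54\kappa\lambda|\alpha^s|.
\]
Hence $\alpha(t)$ stays in the cone and $|\alpha(t)|\ge e^{2\lambda t}|\alpha(0)|$.

The flow preserves $B$, so $B^\sharp(z(t))\alpha(t)=M_tB^\sharp(z(0))\alpha(0)$. Since $B^\sharp(z_e)$ vanishes on $\fg\supset\fn$, the right hand side has norm at most $Ke^{\lambda t}|z(0)||\alpha(0)|\le K|z(0)|e^{-\lambda t}|\alpha(t)|$.
\end{proof}

\subsection{Nonlinear stability}

Fix a $C^2$ submanifold $N$ through $z_e$ such that $X_H$ is tangent to $N$ and $T_{z_e}N\supset E^c$. One can always take $N=P$. Another possible choice is a center manifold.

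\begin{definition}\label{admissible}
A $C^2$ function $\Phi$ defined near $z_e$ is {\bfi admissible} if one of the following conditions holds near $z_e$:
\begin{description}
\item[(a)] $\{\Phi,H\}\le0$ on $N$;
\item[(b)] there are $C^2$ functions $u_1,\dots,u_m$, whose differentials at $z_e$ restrict to a basis of $(E^c)^*$, such that $\{\Phi,u_j\}=0$ on $N$ for all $j$.
\end{description}
In case {\bf (b)} we call $\Phi$ an {\bfi asymptotic Casimir}.
\end{definition}

An asymptotic Casimir need not commute with $H$, even on $N$. The square of an asymptotic Casimir is again one.

\begin{lemma}\label{almost}
Let $\Phi$ be admissible. There is a ball $U$ centered at $z_e$ such that along every orbit segment $z:[0,T]\to U$,
\[
\dist(z(t),N)\le K|z(0)|e^{-\lambda t},\qquad
\{\Phi,H\}(z(t))\le K|z(0)|e^{-\lambda t}.
\]
If $\Phi$ is an asymptotic Casimir, the second bound holds for $|\{\Phi,H\}|$.
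\end{lemma}

\begin{proof}
Write $N=\{n=0\}$ with $n$ a $C^2$ submersion. Since $X_H[n]$ vanishes on $N$, we have $X_H[n]=A(z)n$ for a continuous matrix function $A$. The matrix $A(z_e)$ represents the map induced by $L$ on $T_{z_e}P/T_{z_e}N$, whose eigenvalues have real part at most $-3\lambda$. This gives the first bound. In case {\bf (a)} the second bound follows because $\{\Phi,H\}$ is Lipschitz.

In case {\bf (b)} the covectors $\dd u_j(z_e)$ span a complement of $\fn$. Apply Lemma~\ref{decay} with $\kappa$ and $U$ small. Then $\fn_t$ and the span of the $\dd u_j(z(t))$ are complementary, and the associated projections are uniformly bounded. So
\[
\dd H(z(t))=\sum_jh_j\,\dd u_j(z(t))+\alpha,\qquad \alpha\in\fn_t,
\]
with $h_j$ and $\alpha$ uniformly bounded. Consequently, at $z(t)$,
\[
\{\Phi,H\}=\sum_jh_j\{\Phi,u_j\}+\langle\dd\Phi,B^\sharp\alpha\rangle.
\]
The sum is bounded by $K\dist(z(t),N)$, and the last term is bounded by Lemma~\ref{decay}.
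\end{proof}

The {\bfi tangent cone} of a set $Z$ at $z_e=0$ is the set of limits of sequences $s_nz_n$ with $s_n>0$, $z_n\in Z$, and $z_n\to0$.

\begin{theorem}\label{cone}
Let $z_e$ be a spectrally stable equilibrium, $U_0$ an open neighborhood of $z_e$, and $\Phi_1,\dots,\Phi_k$ admissible functions. Suppose that the tangent cone at $z_e$ of
\[
Z=\{z\in N\cap\overline T{}_2^{U_0}(z_e)\mid \Phi_j(z)\le\Phi_j(z_e),\ j=1,\dots,k\}
\]
contains no nonzero vector of $E^c$. Then $z_e$ is stable. Moreover, along every orbit that starts near $z_e$, the distance to $N$ tends to zero exponentially and each $\Phi_j$ that is an asymptotic Casimir converges exponentially.
\end{theorem}

\begin{proof}
Suppose that $z_e$ is unstable. For each small $r>0$ there are orbit segments $z_n:[0,T_n]\to\{|z|\le r\}$ with $z_n(0)\to0$ and $|z_n(T_n)|=r$. Let $p_r$ be a limit point of $z_n(T_n)$. Then $p_r\in\overline T{}_2^{U_0}(z_e)$. By Lemma~\ref{almost},
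\[
\dist(z_n(T_n),N)\le K|z_n(0)|,\qquad \Phi_j(z_n(T_n))\le\Phi_j(z_n(0))+K|z_n(0)|/\lambda,
\]
so $p_r\in Z$.

Along these segments $\frac{d}{dt}|z^s|\le-3\lambda|z^s|+Kr^2$, whence $|p_r^s|\le Kr^2$. As $r\to0$, the unit vectors $p_r/r$ therefore accumulate at a vector that belongs both to $E^c$ and to the tangent cone of $Z$. This is a contradiction. The last assertion follows from stability and Lemma~\ref{almost}.
\end{proof}

From now on $\fs$ is the largest compact semisimple ideal of $\fk$, and we fix Levi coordinates for it. Note that $\fs$ need not be an ideal of $\fg$.

\begin{theorem}\label{main}
Let $z_e$ be a spectrally stable equilibrium of a Poisson system. Let $F_1,\dots,F_k$ be $C^2$ functions that vanish at $z_e$ and whose squares are admissible. Assume that there are constants $c_1,\dots,c_k$ and an element $\eta\in\fs$ such that
\[
\ell=c_1F_1+\dots+c_kF_k+\hat\eta
\]
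has a critical point at $z_e$, and that $\dd^2\ell(z_e)$ is positive definite on
\[
W=\ker\dd F_1(z_e)\cap\dots\cap\ker\dd F_k(z_e)\cap(\fn+\fs)^\circ.
\]
Then $z_e$ is stable.
\end{theorem}

\begin{proof}
Let $\{\eta_i\}$ be an orthonormal basis of $\fs$ for an invariant inner product, and put $\rho=\sum_i\hat\eta_i^{\,2}$. A semisimple ideal is a direct summand, so $\fk$ is the sum of $\fs$ and its centralizer in $\fk$. By~\eqref{levi}, the function $\rho$ commutes with $q$, $p$, and all the $\hat\zeta$ with $\zeta\in\fk$. The differentials of these functions span $T^*_{z_e}P/\fn=(E^c)^*$. Hence $\rho$ is an asymptotic Casimir.

Apply Theorem~\ref{cone} to $F_1^2,\dots,F_k^2,\rho$. All the $F_j$ and $\hat\eta_i$ vanish on $Z$, and so does $\ell$. A vector $v\in E^c=\fn^\circ$ in the tangent cone of $Z$ therefore lies in $W$. By Taylor's formula it satisfies $\dd^2\ell(z_e)(v,v)=0$. Hence $v=0$.
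\end{proof}

The next test requires no auxiliary function at all.

\begin{corollary}\label{test}
Let $z_e$ be a spectrally stable equilibrium on an arbitrary Poisson manifold. If $Q$ is definite and $\fk$ is compact with center of dimension at most one, then $z_e$ is stable.
\end{corollary}

\begin{proof}
Write $\fk=\fs\oplus\R\zeta$, where $\zeta$ spans the center and may be zero. By~\eqref{levi}, $\hat\zeta$ commutes with $q$, $p$, and the Levi coordinates of $\fs$. It also commutes with itself, so it is an asymptotic Casimir. Take $N=P$, $F_1=H-H(z_e)$, $F_2=\hat\zeta$, and $\ell=\pm(F_1-\hat\xi)$. Then $W=V$ and $\dd^2\ell(z_e)|_W=\pm Q$.
\end{proof}

\begin{remark}\label{compare}
\normalfont
We compare these results with earlier ones.
\begin{description}
\item[(i)] Theorem~\ref{main} contains \cite[Theorem 2.5]{opr}. Take $N=P$, $\eta=0$, and the functions $C_i-C_i(z_e)$ and $F-F(z_e)$. Our space $W$ is contained in theirs, and their additional sign conditions on $F$ are not used. Spectral stability is not an extra hypothesis. Indeed, under their assumptions $z_e$ is isolated in the common level set of the $C_i$ and $F$, while the points $p_r$ in the proof of Theorem~\ref{cone} lie in that set whatever the spectrum is. So $z_e$ is stable, and hence spectrally stable.

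The weak asymptotic stability of~\cite{opr} asks for forward invariant neighborhoods. These are obtained from stability by taking unions of forward orbits. Asymptotic stability itself cannot occur if $\dim P>0$, because $H$ would be constant on the basin of attraction.

\item[(ii)] Let $N$ be a Poisson submanifold whose normal eigenvalues have negative real part. Its sub-Casimirs are asymptotic Casimirs, and the squares of its defining functions are admissible. In this case the hypotheses of~\cite[Theorem 2.10]{opr}, which there give stability within $N$, give stability in $P$.

\item[(iii)] With $N=P$ and the functions $\pm H$, Theorem~\ref{cone} contains the criterion that $z_e$ be isolated in $H^{-1}(H(z_e))\cap\overline T{}_2^U(z_e)$~\cite[Theorem 3.1]{prw}. That criterion always fails when $\fn\ne0$, whichever conserved quantity is used. The reason is that the local stable manifold lies in $\overline T{}_2^U(z_e)$ and in a level set of every continuous conserved quantity.

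\item[(iv)] The use of exit points $p_r$ is taken from~\cite{prw}. Related arguments are familiar for semidefinite Lyapunov functions~\cite{iko}. Functions of type {\bf (a)} on a center manifold amount to the reduction principle of Pliss~\cite{pliss}, and center manifolds were combined with energy methods in~\cite{zbm}. The new elements are Lemma~\ref{decay}, the functions of type {\bf (b)}, and the removal of $\fs$.
\end{description}
\end{remark}

\section{Examples}\label{examples}

\subsection{A resonant system on the similarity algebra}

Let $\fg=(\mathfrak{so}(3)\oplus\R y)\ltimes\R^3$, where $\mathfrak{so}(3)$ has the standard basis $J_1,J_2,J_3$ and $\ad_y$ is the identity on $\R^3$. On $\R^2\times\fg^*$ consider
\[
H=\tfrac12(q^2+p^2)+J_3+y+qJ_1.
\]
Here $\xi=J_3+y$, $\fn=\R^3$, and $\fk=\mathfrak{so}(3)\oplus\R y$. By Corollary~\ref{test} the origin is stable. It remains stable if we add terms of order at least three to $H$, or replace the bracket on $\fg^*$ by any Poisson bracket with the same linear part.

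The criterion of~\cite{prw} does not apply, since $\fn\neq0$. The linearized equations contain $\dot J_1=-J_2$, $\dot J_2=J_1$, and $\ddot q+q=-J_1$. So $L$ has unbounded forward orbits in the real generalized eigenspace $G$ of the eigenvalues $\pm i$. We now check that this rules out \cite[Theorem 2.5]{opr} for every choice of functions.

Suppose that $\ell=\sum\lambda_iC_i+\mu F$ satisfies the hypotheses of that theorem, with $F(0)=0$. Since $\dd C_i(0)\circ L=0$, the space $G$ lies in $\bigcap\ker\dd C_i(0)$. Thus $\dd^2\ell(0)$ is positive definite on $G$. Let $v\in G$ and $v_t=e^{tL}v$.
\begin{itemize}
\item If $\dd F(0)\ne0$, then $\{F=0\}$ is a forward invariant hypersurface on which $\ell$ is conserved. Its tangent space is an $L$-invariant hyperplane, so it contains $G$. Hence $\dd^2\ell(0)(v_t,v_t)$ is constant.
\item If $\dd F(0)=0$, then $\ell-\mu F$ is conserved and critical at $0$, while $|\dd^2F(0)(v_t,v_t)|$ does not increase. Hence $\dd^2\ell(0)(v_t,v_t)$ is bounded for $t\ge0$.
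\end{itemize}
In both cases $v_t$ is bounded for $t\geq0$, a contradiction.

\subsection{An equilibrium with no Poisson center manifold}

One might hope to replace Lemma~\ref{decay} by a restriction to a center manifold that is a Poisson submanifold. Such a manifold need not exist. On $\R^2\times\R\times\R^2$, with polar coordinates $(r,\theta)$ on the first factor and coordinates $x,y_1,y_2$ on the others, let
\[
Y_1=-r^3\partial_r-x\partial_x,\qquad Y_2=\partial_\theta+e^{-1/(2r^2)}\partial_x.
\]
These vector fields are smooth and commute, so $B=Y_1\wedge\partial_{y_1}+Y_2\wedge\partial_{y_2}$ is a Poisson tensor. For $H=y_1$ we have $X_H=Y_1$. The origin is stable and $E^c=\{x=0\}$.

A submanifold with tangent space $E^c$ at the origin is locally a graph $x=g(r,\theta,y_1,y_2)$. If it were a Poisson submanifold, $X_{y_2}=Y_2$ would be tangent to it. Then $\partial_\theta g=e^{-1/(2r^2)}>0$ on small circles, which is impossible.

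\section{The linear data that force stability}

\subsection{Two converse theorems}

For $m\ge1$ and $\omega_1,\dots,\omega_m>0$, consider Lie algebras $\fb$ with basis elements $\delta,a_1,b_1,\dots,a_m,b_m$ such that
\[
[\delta,a_j]=-\omega_jb_j,\qquad[\delta,b_j]=\omega_ja_j.
\]
We distinguish three types according to the other nonzero brackets:
\begin{description}
\item[(E)] there are none, so that $\fb=\R\ltimes\C^m$;
\item[(O)] $[a_j,b_j]=c$ for all $j$, where $c$ is one further, central, basis element;
\item[(S)] $m=1$ and $[a_1,b_1]=\delta$, so that $\fb\simeq\mathfrak{sl}(2,\R)$.
\end{description}
Type {\bf (O)} consists of the oscillator algebras. Types {\bf (O)} and {\bf (S)} also occur in the classification of invariant Lorentzian cones~\cite{hh}. Stability on the duals of $\mathfrak{so}(3)$, $\mathfrak{se}(2)$, and $\mathfrak{sl}(2,\R)$ was discussed in~\cite{w84, prw}.

\begin{theorem}\label{linear}
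Suppose that the transverse Poisson structure of $P$ at $z_e$ is smoothly linearizable. Fix $\xi\in\fg$ and a quadratic form $Q$ on $V$. The following are equivalent.
\begin{description}
\item[(i)] The point $z_e$ is stable for every Hamiltonian with generator $\xi$ and Hessian $Q$ on the leaf.
\item[(ii)] For every such Hamiltonian, the hypotheses of Theorem~\ref{main} can be satisfied.
\item[(iii)] No eigenvalue of $\ad_\xi$ has negative real part, and one of the following holds:
\begin{description}
\item[(A)] $Q$ is definite and $\fk$ is compact;
\item[(B)] $V=0$ and $\fk=\fc\oplus\fb$ is a direct sum of ideals, where $\fc$ is compact, $\fb$ is of type {\bf (E)}, {\bf (O)}, or {\bf (S)}, and the $\fb$-component of $\xi$ is $\delta$.
\end{description}
\end{description}
\end{theorem}

We call $(Q,\fk,\xi)$ the {\bfi critical datum} of a spectrally stable equilibrium. The symplectic space $V$ is understood to be part of the datum.

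\begin{theorem}\label{universal}
Fix a critical datum $(Q,\fk,\xi)$. All spectrally stable equilibria with this critical datum, on all Poisson manifolds, are stable if and only if $Q$ is definite and $\fk$ is compact with center of dimension at most one.
\end{theorem}

\subsection{Some unstable data}

Let $\fh$ be a Lie algebra, $\xi\in\fh$, and $Q$ a quadratic form on a symplectic vector space $V$. We say that the datum $(Q,\fh,\xi)$ is {\bfi stable} if the origin of $V\times\fh^*$ is stable for every Hamiltonian with generator $\xi$ and Hessian $Q$ on $V$. One such Hamiltonian is $H_0=\frac12Q+\xi$, whose flow is linear.

\begin{lemma}\label{heredity}
A stable datum remains stable if $\fh$ is replaced by a subalgebra containing $\xi$, or by a quotient, with $\xi$ replaced by its image. It also remains stable if $V$ is replaced by a symplectic subspace that is $Q$-orthogonal to its symplectic complement.
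\end{lemma}

\begin{proof}
We extend an unstable Hamiltonian $H'$ of the smaller datum. For a subalgebra, pull $H'$ back by the restriction map, which is a linear surjective Poisson map. The dual of a quotient is a linear Poisson submanifold of $\fh^*$; extend $H'-\xi$ by means of a linear projection onto it and add $\xi$. In the last case add the restriction of $\frac12Q$ to the complement. In all three cases the origin remains unstable.
\end{proof}

The next lemma turns a failure of energy confinement into instability. The idea of producing resonances by flat perturbations is known for elliptic equilibria of symplectic systems; see Douady~\cite{douady} and Trujillo~\cite{trujillo}.

\begin{lemma}\label{steer}
Let a torus $\mathbb T$ act linearly on $P=V\times\fh^*$, preserving the bracket, the function $H_0$, and a Euclidean norm. Suppose that on an invariant open set $P'$ the action has a momentum map $\theta\mapsto J_\theta\in C^\infty(P')$, and that $H_0=J_{\theta_0}$ on $P'$ for some $\theta_0$. Suppose also that for every $\epsilon>0$ there is a smooth path in $P'$ from $\{|z|<\epsilon\}$ to $\{|z|>1\}$ which lies in a symplectic leaf and in a level set of $H_0$, and along which $X_{H_0}\ne0$. Then there is a smooth function $R$, flat at the origin, such that the origin is unstable for $H_0+R$.
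\end{lemma}

\begin{proof}
Let $\gamma_n$ be such a path for $\epsilon=1/n$, and let $\mathcal O_n$ be its leaf. The differential of $H_0|_{\mathcal O_n}$ does not vanish along $\gamma_n$. The implicit function theorem therefore gives the following. If $G$ is $C^1$-close to $H_0$ near $\gamma_n$ and $k$ is close to $H_0(\gamma_n)$, then there is a path close to $\gamma_n$ in $\mathcal O_n\cap\{G=k\}$ along which $X_G\ne0$.

Taking first $G=H_0$, we may assume that the values $k_n=H_0(\gamma_n)$ are nonzero and tend to zero. After passing to a subsequence, they lie in pairwise disjoint open intervals $\Delta_n$ whose closures do not contain $0$. Choose an invariant open set $O_n\supset\gamma_n$ with compact closure in $P'\cap H_0^{-1}(\Delta_n)$. Choose a smooth function $\chi_n$, compactly supported in $P'\cap H_0^{-1}(\Delta_n)$, that equals $1$ on $O_n$.

The elements that generate circle subgroups are dense in the Lie algebra of $\mathbb T$. Choose one of them, $\theta_n$, so close to $\theta_0$ that $G=J_{\theta_n}$ satisfies
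\[
\|\chi_n(G-H_0)\|_{C^n}\le2^{-n}
\]
and the path provided above, with $k=k_n$, still joins $\{|z|<1/n\}$ to $\{|z|>1\}$ within $O_n$. Let $M$ be the connected component containing this path of the hypersurface
\[
\{z\in\mathcal O_n\cap O_n\mid G(z)=k_n,\ X_G(z)\ne0\}
\]
of $\mathcal O_n$. The flow of $X_G$ is a circle action on $M$. The principal orbits form an open dense subset of $M$ whose quotient is a connected manifold~\cite[Chapter IV, Theorem 3.1]{bredon}. So there is an embedded arc in this quotient that joins an orbit in $\{|z|<1/n\}$ to an orbit in $\{|z|>1\}$.

The preimage of the arc is a compact cylinder $\Sigma$ embedded in $P$. Let $Y$ be an invariant vector field on $\Sigma$ that projects to the velocity of the arc. Since $Y$ is tangent to $\mathcal O_n$, we can write $Y=B^\sharp\beta$ for a smooth section $\beta$ of $T^*P|_\Sigma$. By antisymmetry,
\[
\langle\beta,Y\rangle=0,\qquad\langle\beta,X_G\rangle=-\langle\dd G,Y\rangle=0,
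\]
so $\beta$ is conormal to $\Sigma$. A tubular neighborhood now yields a function $f_n$, compactly supported in $O_n$, with $\dd f_n=\beta$ along $\Sigma$. For any $\epsilon_n>0$, the Hamiltonian vector field of $G+\epsilon_nf_n$ equals $X_G+\epsilon_nY$ on $\Sigma$. It therefore carries one boundary circle of $\Sigma$ to the other.

Choose $\epsilon_n$ with $\|\epsilon_nf_n\|_{C^n}\le2^{-n}$ and put
\[
R=\sum_n\bigl(\chi_n(J_{\theta_n}-H_0)+\epsilon_nf_n\bigr).
\]
The series converges in $C^\infty$ and each term vanishes near the origin, so $R$ is flat there. The terms have disjoint supports, so $H_0+R=J_{\theta_n}+\epsilon_nf_n$ on $O_n$. Thus $H_0+R$ has orbits that start arbitrarily near the origin and leave the unit ball.
\end{proof}

For $\kappa\in\R$, let $\fm_\kappa$ be the Lie algebra with
\[
[\delta,a]=-b,\qquad[\delta,b]=a,\qquad[a,b]=\kappa\delta.
\]
It is $\mathfrak{su}(2)$, $\mathfrak{se}(2)$, or $\mathfrak{sl}(2,\R)$ according as $\kappa<0$, $\kappa=0$, or $\kappa>0$.

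\begin{lemma}\label{bad}
None of the following data is stable. In {\rm (3)--(6)} we take $V=0$.
\begin{enumerate}
\item[\rm(1)] $V=\R^4$, $\fh=0$, and $Q=\omega(q_1^2+p_1^2)+\omega'(q_2^2+p_2^2)$ with $\omega\omega'<0$.
\item[\rm(2)] $V=\R^2$, $Q$ is definite, $\fh=\fm_\kappa$ with $\kappa\ge0$, and $\xi=\omega\delta$ with $\omega\ne0$.
\item[\rm(3)] $\fh=\fm_\kappa\oplus\fm_{\kappa'}$ with $\kappa,\kappa'\ge0$, and $\xi=\omega\delta+\omega'\delta'$ with $\omega\omega'\ne0$.
\item[\rm(4)] $\fh$ is semisimple and contains a plane of nilpotent elements. The element $\xi$ lies in a Cartan subalgebra of elliptic elements and commutes with no nonzero nilpotent element.
\item[\rm(5)] $\fh=\fl\ltimes A$, with $\fl$ simple of dimension three and $A\ne0$ abelian. The element $\xi\in\fl$ is elliptic and $\ad_\xi$ is invertible on $A$.
\item[\rm(6)] $\fh$ has a basis $\delta,c,a_1,b_1,a_2,b_2$ and $\xi=\delta$. The brackets are $[\delta,a_j]=-\omega_jb_j$, $[\delta,b_j]=\omega_ja_j$, $[a_1,b_1]=c$, and $[a_2,b_2]=-\sigma c$, where $\omega_j>0$, $\sigma\in\{0,1\}$, and all other brackets vanish.
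\end{enumerate}
\end{lemma}

\begin{proof}
We verify the hypotheses of Lemma~\ref{steer}. We take $P'=P$ except in case (6).

(1)--(3). The system is a product, and $\mathbb T=S^1\times S^1$ rotates the two factors. For $\kappa\ge0$ the surface $a^2+b^2-\kappa\delta^2=\epsilon^2$ is a leaf of $\fm_\kappa^*$. It passes near the origin, and on it $X_\delta\ne0$ and $\delta$ takes all real values. In each of the three cases we can thus start near the origin and increase the energy of one factor indefinitely, within a leaf, while decreasing that of the other by the same amount.

(4). The Cartan subalgebra generates a torus of inner automorphisms, with a linear momentum map. Identify $\fh^*$ with $\fh$ by the Killing form. The given plane contains an element $\nu\ne0$ orthogonal to $\xi$. By the Jacobson--Morozov theorem the ray $\{s\nu\mid s>0\}$ lies in one leaf. On this ray $H_0=0$, and $X_{H_0}\ne0$ because $[\xi,\nu]\ne0$.

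(5). The weights of $\fl$ are integral, so the flow of $\xi$ is periodic. We let $\mathbb T$ be this circle. Choose $\mu\in\fh^*$ with $v=\mu|_A\ne0$. The stabilizer of $v$ in $\fl$ has dimension at most one. Otherwise its complexification would contain a Borel subalgebra, so $v$ would be invariant, contrary to the invertibility of $\ad_\xi$ on $A$.

For $a\in A$, the covector $X_a(\mu)=\mu([\,\cdot\,,a])$ vanishes on $A$ and depends only on $v$. So the flow of $X_a$ through $\mu$ is $\mu+sX_a(\mu)$. As $a$ varies, these covectors fill the annihilator of the stabilizer in $\fl^*$, which has dimension at least two. One of them, $\nu\ne0$, satisfies $\nu(\xi)=0$. For each $\epsilon>0$ the line $\epsilon\mu+\R\nu$ lies in a leaf and in a level set of $\xi$. Along it $X_\xi\ne0$, because $v\circ\ad_\xi\ne0$.

(6). Put $w_j=a_j+ib_j$ and let $\mathbb T$ rotate $w_1$ and $w_2$. On $P'=\{c\ne0\}$ a momentum map is given by
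\[
I_1=|w_1|^2/(2c),\qquad I_2=(\delta-\omega_1I_1)/\omega_2,
\]
and $\delta=\omega_1I_1+\omega_2I_2$. Where $cw_2\ne0$ the bracket has rank four and two independent Casimirs. For $\sigma=0$ these are $c$ and $|w_2|^2$, and we use the path $\delta=0$, $c=w_2=\epsilon$, $w_1=s\ge0$. For $\sigma=1$ they are $c$ and $2c\delta-\omega_1|w_1|^2+\omega_2|w_2|^2$, and we use the path $\delta=0$, $c=\epsilon$, $w_j=s/\sqrt{\omega_j}$ with $s\ge\epsilon$.
\end{proof}

\subsection{Proofs of the converse theorems}

\begin{proof}[Proof of Theorem~\ref{linear}]
We may take $P=V\times\fg^*$, $z_e=0$, and $H(0)=0$. The linear functions are Levi coordinates. The implication {\bf (ii)}$\Rightarrow${\bf (i)} is Theorem~\ref{main}.

\smallskip

\noindent{\bf (iii)}$\Rightarrow${\bf (ii).} The origin is spectrally stable. A Casimir of $\fk^*$, pulled back to $P$, commutes with $q$, $p$, and the elements of $\fk$. It is therefore an asymptotic Casimir, with $N=P$.

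In case {\bf (A)}, let the $F_i$ be $H$ and a basis of the center of $\fk$, and take $\ell=\pm(H-\xi)$. Then $W=V$ and the restricted Hessian is $\pm Q$.

In case {\bf (B)}, $\fb^*$ has the Casimir
\[
C_\fb=\sum_j\omega_j(a_j^2+b_j^2)+
\begin{cases}0&\text{in type {\bf (E)}},\\ c^2-2c\delta&\text{in type {\bf (O)}},\\ -\delta^2&\text{in type {\bf (S)}},\end{cases}
\]
which is positive definite on $\{\delta=0\}$. Adding a large multiple of an invariant positive definite form on $\fc^*$ gives a quadratic Casimir $C$ of $\fk^*$ that is positive definite on $\ker\xi$. Take $F_1=H$ and $F_2=\ell=C$.

\smallskip

\noindent{\bf (i)}$\Rightarrow${\bf (iii).} The origin is spectrally stable. By Lemma~\ref{heredity} the data $(Q,\fk,\xi)$ and $(0,\fk,\xi)$ are stable. We use that lemma below without further mention. The standard Lie theory that we need can be found in~\cite{knapp}, and root decompositions of the kind used in Step 2 are studied in~\cite[Chapter VII]{neeb}.

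\smallskip

\noindent{\it Step 1. The form $Q$ is definite, and every $\eta\in\fk$ that commutes with $\xi$ is elliptic.}
The linear flow of $H_0$ on $V\times\fk^*$ is bounded in forward time and its generator has purely imaginary spectrum. So $\xi$ is elliptic and $Q=\sum\omega_j(q_j^2+p_j^2)$ in suitable Darboux coordinates. If some $\omega_j$ were zero, adding $q_j^3$ to $H_0$ would make the origin unstable. By Lemma~\ref{bad}(1), the $\omega_j$ all have the same sign.

Let $\eta\ne0$ commute with $\xi$, and let $\psi_s$ be the linear flow of $X_\eta$ on $\fk^*$. For $H=\xi+\frac12\eta^2$ the function $\eta$ is conserved. The solution through $\mu$ is $\psi_{t\eta(\mu)}(\mu)$ followed by the flow of $X_\xi$, which is isometric for a suitable norm. By stability, $\psi_s(\mu)$ is bounded for $s\ge0$ whenever $\mu$ is small and $\eta(\mu)>0$. Such points span $\fk^*$, so $\psi_s$ is bounded for $s\geq0$. The points with $\eta(\mu)<0$ give the same for $s\le0$. Hence $\eta$ is elliptic.

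\smallskip

\noindent{\it Step 2. Roots.}
Let $\ft$ be a maximal abelian subalgebra of $\fk$ containing $\xi$. Its elements are elliptic and it is its own centralizer. So
\[
\fk_\C=\ft_\C\oplus\bigoplus_{\alpha\in\ft^*\setminus\{0\}}\fk^\alpha,\qquad
[\eta,x]=i\alpha(\eta)x\quad(\eta\in\ft,\ x\in\fk^\alpha).
\]
For a root vector $x=a+ib\in\fk^\alpha\setminus\{0\}$, put $\Pi_x=\spn(a,b)$ and $h_x=[a,b]\in\ft$. The subalgebra $\ft+\Pi_x$, divided by its central ideal $\ker\alpha$, is $\fm_\kappa$ with $\kappa=\alpha(h_x)$. The image of $\xi$ is $\alpha(\xi)\delta$. We call $x$ {\bfi compact} if $\kappa<0$.

If $x$ is not compact, then $a$ is not elliptic in $\fm_\kappa$, and hence not in $\fk$. Step 1 then gives
\begin{equation}\label{nonzero}
\alpha(\xi)\ne0\quad\text{whenever $\fk^\alpha$ contains a noncompact root vector.}
\end{equation}
A semisimple algebra with only compact root vectors is compact. Indeed, its Killing form is negative definite on the Cartan subalgebra and on the mutually orthogonal planes $\Pi_x$.

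Let $\fr$ be the radical of $\fk$, $\fu$ the nilradical, and $\fz$ the center. Put $\fe=[\ft,\fr]\subset\fu$. The root vectors in $\fe_\C$ are noncompact, since $\fr$ is solvable. An element of $\fu\cap\ft$ is both nilpotent and elliptic, hence central. Thus
\[
\fr=(\fr\cap\ft)\oplus\fe,\qquad\fu=\fz\oplus\fe.
\]
If $\fe=0$, then $\fr\subset\ft$ and $[\fr,\fk^\alpha]\subset\fr_\C\cap\fk^\alpha=0$, so $\fr=\fz$ and $\fk$ is reductive.

\smallskip

\noindent{\it Step 3. The cases $V\ne0$ and $\fe=0$.}
If $V\ne0$, Lemma~\ref{bad}(2) and~\eqref{nonzero} show that every root vector is compact. So $\fe=0$ and $\fk$ is compact, which is case {\bf (A)}.

Let now $V=0$ and $\fe=0$. By Step 1 and Lemma~\ref{bad}(4), the nilpotent part of an Iwasawa decomposition of $\fk/\fz$ has dimension at most one. So $\fk$ is compact, or $\fk=\fc\oplus\mathfrak{sl}(2,\R)$ with $\fc$ compact. In the second case the $\mathfrak{sl}(2,\R)$-component of $\xi$ is elliptic and nonzero by Step 1. This is case {\bf (B)} with type {\bf (S)}.

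From now on $V=0$ and $\fe\ne0$. The quotient $\fk/(\fz+[\fu,\fu])$ contains the abelian ideal
\[
A=\fu/(\fz+[\fu,\fu]).
\]
Since $\fu$ is nilpotent, it is generated by $\fz$ and any lift of $A$. In particular $A\ne0$. All the weights of $\ft$ on $A$ are nonzero. When we work in this quotient we keep the same names for the images of subalgebras of $\fk$.

\smallskip

\noindent{\it Step 4. All the roots of $\fe$ are multiples of one root $\alpha$.}
Suppose that $x,x'\in A_\C$ are root vectors with linearly independent roots $\alpha,\alpha'$. The subalgebra $\ft+\Pi_x+\Pi_{x'}$, divided by $\ker\alpha\cap\ker\alpha'$, is $\fm_0\oplus\fm_0$. By~\eqref{nonzero} this contradicts Lemma~\ref{bad}(3). So the roots of $A$ are multiples of one of them, say $\alpha$. The roots of $\fe$ are sums of roots of $A$, and the claim follows.

\smallskip

\noindent{\it Step 5. We have $\fk=\fl\oplus\fr$, with $\fl$ a compact semisimple ideal.}
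Let $y\in\fk^\beta$ be a root vector that is not in $\fr_\C$. It projects to a root vector of the semisimple algebra $\fk/\fr$, so $\beta(h_y)\ne0$. Hence $\fl_y=\R h_y+\Pi_y$ is a simple algebra of dimension three.

Suppose that $\alpha(h_y)\ne0$. Then $h_y$ acts nontrivially on $A$, and so does $y$. Thus $\beta$ is a difference of two roots of $A$, and hence a multiple of $\alpha$. The subalgebra $\ft+\fl_y+A$, divided by its central ideal $\ker\alpha=\ker\beta$, is $\fl_y\ltimes A$. By~\eqref{nonzero} the image of $\xi$ is a nonzero multiple of $h_y$, and it acts invertibly on $A$. This contradicts Lemma~\ref{bad}(5).

So $\alpha(h_y)=0$, and $\alpha,\beta$ are linearly independent. By Step 4, $h_y$ acts trivially on $\fr$. Since $\fl_y$ is simple, it centralizes $\fr$. Let $x\in A_\C$ be a root vector for $\alpha$. The subalgebra $\ft+\fl_y+\Pi_x$, divided by $\ker\alpha\cap\ker\beta$, is $\fm_\kappa\oplus\fm_0$ with $\kappa=\beta(h_y)$. By Lemma~\ref{bad}(3) and~\eqref{nonzero}, $y$ is compact.

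The images of the algebras $\fl_y$ span $\fk/\fr$. So $\fk/\fr$ is compact, and the centralizer of $\fr$ maps onto it. A Levi subalgebra $\fl$ of this centralizer has the required properties.

\smallskip

\noindent{\it Step 6. The radical.}
Let $\delta\in\fr\cap\ft$ be the $\fr$-component of $\xi$. Then $\alpha(\delta)=\alpha(\xi)\ne0$, and $\fr\cap\ker\alpha=\fz$. So $\fr=\R\delta\oplus\fz\oplus\fe$, the map $\ad_\delta$ is invertible on $\fe$, and the datum $(0,\fr,\delta)$ is stable.

We claim that $[\fe,\fe]\subset\fz$. If not, divide $\fr$ by $\fz+[\fu,[\fu,\fu]]$. The image of $\fu$ is then two-step nilpotent and nonabelian, and $\ad_\delta$ is invertible on it. Its complexification contains eigenvectors $x,y$, with nonzero eigenvalues $i\omega,i\omega'$, such that $w=[x,y]\ne0$. In particular $\omega+\omega'\neq0$. Divide further by the eigenspaces in its derived algebra whose eigenvalues differ from $\pm i(\omega+\omega')$. Now $[x,\bar x]=[x,\bar y]=0$, while $w$ and $\bar w$ commute with the image of $\fu$. For the Hamiltonian
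\[
H=\delta+\operatorname{Re}(\bar w\,x\,y)
\]
we obtain
\[
\dot w=-i(\omega+\omega')w,\qquad\dot x=\bigl(-i\omega+\tfrac12|w|^2\bigr)x.
\]
So $|x|$ grows exponentially along every solution with $xw\ne0$. This contradicts stability and proves the claim.

Let $\fe^+\subset\fe_\C$ be the sum of the eigenspaces of $\ad_\delta$ with eigenvalues $i\omega$, $\omega>0$. By the claim $[\fe^+,\fe^+]=0$. Each $\phi\in\fz^*$ defines a Hermitian form on $\fe^+$ by
\[
\langle x,x'\rangle_\phi=\tfrac i2\,\phi([x,\bar x']),
\]
and distinct eigenspaces are orthogonal for this form. Suppose that it is neither zero nor definite. After changing the sign of $\phi$ if necessary, there are linearly independent orthogonal eigenvectors $x_1,x_2$ with $\langle x_1,x_1\rangle_\phi=1$ and $\langle x_2,x_2\rangle_\phi\in\{0,-1\}$. The subalgebra $\R\delta+\fz+\Pi_{x_1}+\Pi_{x_2}$, divided by $\ker\phi$, then contradicts Lemma~\ref{bad}(6).

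So the forms $\langle\cdot,\cdot\rangle_\phi$ make up a real vector space whose nonzero elements are all definite. Such a space has dimension at most one. Otherwise its nonzero elements would form a connected set containing both positive and negative forms. Hence either $[\fe,\fe]=0$, or $[\fe,\fe]=\R c$ and the corresponding form is definite. In the second case we choose the sign of $c$ so that the form is positive and take an orthonormal basis of eigenvectors. We see that $\fb=\R\delta+\fe+[\fe,\fe]$ is of type {\bf (E)} or {\bf (O)}. Let $\fc$ be the sum of $\fl$ and a complement of $[\fe,\fe]$ in $\fz$. This is case {\bf (B)}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{universal}]
Sufficiency is Corollary~\ref{test}. For necessity, apply Theorem~\ref{linear} to $V\times\fk^*$. It remains to exclude case {\bf (B)}, and case {\bf (A)} with a center of dimension at least two. In each case we modify the bracket on one factor of $\fk^*$ without changing its linear part.

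Suppose that $\fk$ is compact and that its center has a basis $y_1,y_2,\dots$ with at least two elements. We may assume that the central component of $\xi$ is $\tau y_1$. Set $\{y_2,y_1\}=y_2^2$ and $H=\frac12Q+\xi+y_1^2$. Then $\dot y_1=0$ and $\dot y_2=(\tau+2y_1)y_2^2$, so the origin is unstable.

In types {\bf (E)} and {\bf (O)} write $\fb=\R\delta\ltimes\fu$. The Poisson tensor of $\fb^*$ is $B_\fu+X\wedge\partial_\delta$, where $B_\fu$ is that of $\fu^*$ and $X=X_\delta$. The same formula defines a Poisson tensor for any Poisson vector field $X$ on $\fu^*$. Let
\[
D=\sum_j(a_j\partial_{a_j}+b_j\partial_{b_j})+2c\,\partial_c,
\]
with the last term omitted in type {\bf (E)}. Let $g=\sum_j(a_j^2+b_j^2)$ in type {\bf (E)} and $g=c^2$ in type {\bf (O)}. Then $D$ is a Poisson vector field on $\fu^*$ and $g$ is a Casimir of $\fu^*$. So we may replace $X$ by $X+gD$. For $H=\xi$ we get $\dot g=2g^2$ or $\dot g=4g^2$, and the origin is unstable.

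In type {\bf (S)} we use Weinstein's nonlinearizable structure~\cite{w83}. Let $(r,\theta)$ be polar coordinates in the $(a_1,b_1)$-plane and let $C=\omega_1r^2-\delta^2$. A one-form $\vartheta$ on $\R^3$ with $\vartheta\wedge\dd\vartheta=0$ defines a Poisson bracket by
\[
\{f,h\}\,\dd a_1\wedge\dd b_1\wedge\dd\delta=-\tfrac12\,\vartheta\wedge\dd f\wedge\dd h,
\]
and $\vartheta=\dd C$ gives the linear bracket. Take instead $\vartheta=\dd C+g(C)\,\dd\theta$, where $g(s)=e^{-1/s}$ for $s>0$ and $g(s)=0$ otherwise. This form is integrable. Since $C\le\omega_1r^2$, the added term is smooth and is flat at the origin. For $H=\xi$ we have $\dot\delta=0$, $\dot\theta=-\omega_1$, and $\dot C=\omega_1g(C)$. The nonconstant orbits in the plane $\delta=0$ therefore leave every bounded set, and the origin is unstable.
\end{proof}

\begin{remark}\label{limits}
\normalfont
We point out three questions that these theorems do not settle.
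\begin{description}
\item[(i)] Theorem~\ref{universal} fixes $\fk$ but not its action on $\fn$. This makes no difference when $\fg$ is unimodular, because spectral stability then forces $\fn=0$. In general the action may restrict the possible nonlinear brackets. We do not determine the triples $(Q,\fg,\xi)$ with $\fn\ne0$ that force stability for all of them. Theorem~\ref{linear} has no such restriction.
\item[(ii)] The converse theorems fix the Hessian of $H$ only along the leaf. If more of the Taylor expansion is prescribed, stability may be caused by KAM tori, as in~\cite{prw2}. We make no claim about that problem.
\item[(iii)] Some of the unstable systems are built from flat functions. We do not claim that the same lists hold in the analytic category.
\end{description}
\end{remark}

\end{document}
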